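\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\proof{\smallskip\noindent{\bf Proof:} }
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bN{{\mathbb N}}
\def\hd{{\rm hd}}
\def\cd{{\rm cd}}
\def\supp{{\rm supp}\,}
\def\Hom{{\rm Hom}}
\def\<{\langle}
\def\>{\rangle}
\def\wh{\widehat}

\title{On left-orderable amenable groups of homological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} Kropholler asked whether amenable groups of finite
cohomological dimension are virtually solvable. We answer this positively for
left-orderable groups of homological dimension two. We also show that
left-orderable amenable Poincar\'e duality groups of dimension four are
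polycyclic.

\section{Introduction}
Write $\hd_kG$ and $\cd_kG$ for the homological and the cohomological dimension
of a group $G$ over a ring $k$. For countable groups,
$\hd_kG\leq\cd_kG\leq\hd_kG+1$. An elementary amenable group with
$\cd_\bZ G<\infty$ is virtually solvable \cite{HL}. The following question of
Kropholler is recorded in \cite{Deg}.
\begin{question}
Is every amenable group with $\cd_\bZ G<\infty$ virtually solvable?
\end{question}
Degrijse \cite{Deg} gave a positive answer when $\cd_\bZ G=2$ and $\bZ G$ is a
domain, as it is for left-orderable $G$. He shows that if such a group is
finitely generated, then it is of type $FP$, and then he applies the splitting
theorem of Bieri and Strebel \cite{BS}.

In \emph{homological} dimension two this finiteness statement is false. For
$0\neq\lambda\in\bQ$ let
$$G_\lambda=\bZ[\lambda,\lambda^{-1}]\rtimes\bZ\,,$$
where the generator of $\bZ$ acts as multiplication by $\lambda$. These groups
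are left-orderable and have homological dimension two. Unless $\lambda$ or
$\lambda^{-1}$ is an integer, they have cohomological dimension three and are
not of type $FP_2$ \cite{BS,Gil}. Kropholler, Linnell and L\"uck \cite{KLL}
showed that \emph{elementary} amenable groups with $\hd_\bZ G\leq2$ are
metabelian. We obtain the same conclusion for all left-orderable amenable
groups.
\begin{theorem}\label{t1}
Let $G$ be a left-orderable amenable group such that $\hd_kG\leq2$ for some
field $k$. Then every non-trivial finitely generated subgroup of $G$ is
isomorphic to $\bZ$ or to some $G_\lambda$. In particular, $G$ is metabelian.
\end{theorem}
The main step uses no bound on the dimension, and it also gives the following.
\begin{theorem}\label{t2}
Let $G$ be a finitely generated left-orderable amenable group which is not
isomorphic to any $G_\lambda$. Then $H^2(G;\bZ G)=0$.
\end{theorem}
Such vanishing is known for ascending HNN extensions of one-ended finitely
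presented groups \cite{BG,Mih}. In Theorem \ref{t2} no subgroup is assumed to be
finitely presented. This is what makes the next result possible. For its
elementary amenable counterpart and the corresponding aspherical $4$-manifolds,
see \cite{DH}.
\begin{theorem}\label{t3}
A left-orderable amenable Poincar\'e duality group of dimension four is
polycyclic.
\end{theorem}
We do not settle the Question in full. We always assume left-orderability, and
apart from Theorem \ref{t3} we do not treat homological dimension three or
more.

Amenability enters in two ways. One is Tamari's dimension count on F\o lner
sets, which gives the Ore condition \cite{Tam}. The other is recurrence for an
invariant measure on a space of orders, an idea of Morris \cite{Mor}. We combine
these with an induction on the size of a support, of the kind introduced by
Higman \cite{Hig}.

\section{Ore localization and Conradian orders}
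In this section and the next, $k$ is a field and $G$ is a non-trivial finitely
generated left-orderable amenable group. Modules are left modules. A cocycle
is a map satisfying $c(gh)=c(g)+gc(h)$, and it is inner if $c(g)=(g-1)m$ for
some $m$. The trivial group counts as cyclic. If $V\leq G$ is finitely generated
and non-cyclic, then so are its subgroups of finite index, and every
homomorphism $V\to\bZ$ has non-trivial kernel.

\begin{lemma}\label{small}
Let $U$ be a finitely generated torsion-free group which maps onto $\bZ$ with
locally cyclic kernel. Then $U\cong\bZ$ or $U\cong G_\lambda$ for some
$\lambda$, and every finitely generated non-cyclic subgroup of $U$ has finite
index.
\end{lemma}
\proof
Assume that the kernel $A$ is non-trivial. It embeds in $\bQ$, and the generator
of $\bZ$ acts on it by some $\lambda\in\bQ^\times$. It is a finitely generated
module over the principal ideal domain $\bZ[\lambda^{\pm1}]$, so
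$A\cong\bZ[\lambda^{\pm1}]$. A finitely generated non-cyclic subgroup maps onto
$e\bZ$ for some $e\neq0$. It meets $A$ in a non-zero module over
$\bZ[\lambda^{\pm e}]=\bZ[\lambda^{\pm1}]$, and this has finite index in
$A$.\qed

\medskip
We shall use three known facts.
\begin{enumerate}
\item For $H\leq G$, the algebra $kH$ is an Ore domain \cite{Tam}. Its skew field
of fractions $D_H$ is a subfield of $D=D_G$. If $H\neq1$, then $D_H$ is flat
over $kH$ and $D_H\otimes_{kH}k=0$. Hence $H^*(H;M)=0$ for every $D_H$-vector
space $M$.
\item Given a left order on a group $H$, let $k((H))$ be the $kH$-module of
formal sums with well-ordered support. By a theorem of Dubrovin \cite{Dub} (see
also \cite{Ber}), every non-zero element of $kH$ acts bijectively on $k((H))$.
\item Every non-trivial finitely generated subgroup of $G$ maps onto $\bZ$, and
$G$ has a Conradian left order \cite{Mor}. The Conradian orders form a compact
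metrizable space, on which $G$ acts by conjugation. Fix such an order. Its
convex subgroups form a chain, and the smallest convex subgroup $\wh H$
containing a subgroup $H$ consists of the elements lying between two elements
of $H$. If $H\neq1$ is finitely generated, then there is a homomorphism
$\wh H\to\bR$ which is non-zero on $H$ and vanishes on every convex subgroup
properly contained in $\wh H$. See \cite{Con} and \cite[Chapter 3]{DNR}.
\end{enumerate}

Consider the $kG$-module $B=D/kG$. For $H\leq G$ let $B_H$ be the set of
elements of $B$ killed by some non-zero element of $kH$. In particular $B_1=0$.
The natural map $D_H\otimes_{kH}kG\to D$ is injective, since every element of
its domain has the form $a^{-1}\otimes r$. Therefore
\begin{equation}\label{grading}
B_H=(D_H\cdot kG)/kG=\bigoplus_{Hg\in H\backslash G}D_Hg/kHg\,.
\end{equation}
The summands are $kH$-modules. An element $w$ normalizing $H$ carries the
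summand of $Hg$ onto that of $Hwg$.

\begin{lemma}\label{meet}
Let $A,H\leq G$. Suppose that $C=A\cap H$ is normal in $H$ and that $H/C$ is
left-orderable. Then $B_A\cap B_H\subseteq B_C$.
\end{lemma}
\proof
Choose a left order on $G$. By Fact 2, $k((G))$ is a $D$-vector space, and we
identify $D$ with the line $D\cdot1$. For $K\leq G$ and $g\in G$, the order of
the coset $Kg$ induces a left order on $K$. So Fact 2 also shows that the space
$k((Kg))$ of series supported in $Kg$ is a $D_K$-subspace.

Let $x\in D$ represent an element of $B_A\cap B_H$. Then its support is covered
by finitely many right cosets of $A$, and also by finitely many right cosets of
$H$. Thus $x$ belongs to $L=\bigoplus_{Cg}k((Cg))$. Put $L_0=D_C\cdot kG$. Some
$0\neq v\in kH$ satisfies $vx\in kG\subseteq L_0$. It is therefore enough to
show that $v$ acts injectively on the $kH$-module
$$L/L_0=\bigoplus_{Cg}k((Cg))/D_Cg\,.$$
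The summands are $D_C$-vector spaces, permuted freely by $H/C$. We may restrict
attention to one orbit, which we identify with the left-ordered group $H/C$.
Write $v=\sum_i v_ih_i$, where $0\neq v_i\in kC$ and the $h_i$ are distinct
modulo $C$. Let $\ell\neq0$, let $q$ be the largest index with $\ell_q\neq0$,
and choose $i$ so that $h_iq$ is largest. The component of $v\ell$ at $h_iq$ is
$v_ih_i\ell_q\neq0$.\qed

\medskip
A finitely generated non-cyclic subgroup $V$ maps onto $\bZ$ with non-trivial
kernel, so it contains two infinite cyclic subgroups with trivial intersection.
Applying Lemma \ref{meet} to these, we get
\begin{equation}\label{noinv}
B^V=0\,.
\end{equation}

\begin{lemma}\label{order}
There is a Conradian order on $G$ with the following properties.
\begin{enumerate}
\item[(a)] If $Z\leq G$ is finitely generated and $t\in G$, then
$t^jZt^{-j}\leq\wh Z$ for infinitely many $j\in\bZ$.
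\item[(b)] If $U\leq G$ is finitely generated and $C$ is a locally cyclic convex
subgroup of $U$, then the normalizer of $C$ in $U$ has finite index in $U$.
\end{enumerate}
\end{lemma}
\proof
By amenability, the space of Conradian orders carries an invariant Borel
probability measure $\mu$. We show that almost every order works. Since $G$ is
countable, we may fix $Z$, $t$ and $U$.

Put $Z_j=t^jZt^{-j}$ and fix $m\in\bN$. Let $E_j$ be the Borel set of orders for
which at most $m$ integers $i$ satisfy $Z_i\leq\wh{Z_j}$. The sets $E_j$ have
equal measure. Convex subgroups form a chain, so no order lies in more than $m$
of these sets. Hence $\sum_j\mu(E_j)\leq m$ and $\mu(E_0)=0$. This gives (a).

Suppose that $C\neq1$ is locally cyclic and is convex in $U$ for some order. If
$1\neq z\in C$, then $C$ is the set of elements of $U$ having a positive power in
$\<z\>$. So there are only countably many such $C$, and no two of them are
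nested. Consequently the events ``$C$ is convex in $U$'' are pairwise disjoint.
Subgroups which are conjugate in $U$ give events of equal measure. If $C$ has
infinitely many conjugates in $U$, this measure is zero. This gives (b).\qed

\medskip
From now on, $\wh H$ refers to a fixed order as in Lemma \ref{order}.

\section{Cocycles vanishing on a subgroup}
Here we prove a uniqueness property of cocycles with values in $B$. Later we
need it for maps which satisfy only finitely many cocycle relations, so we work
in an ultrapower. Fix a non-principal ultrafilter on $\bN$; the words ``almost
all $n$'' refer to it. Let $Q$ be the ultrapower of the $kG$-module $B$, and let
$Q_H\subseteq Q$ be the ultrapower of $B_H$. An element of $Q$ killed by a
non-zero element of $kH$ lies in $Q_H$. By (\ref{noinv}), $Q^V=0$ whenever $V$ is
finitely generated and non-cyclic.

\begin{proposition}\label{main}
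Let $V\leq H\leq G$, where $V$ is finitely generated and non-cyclic. If a cocycle
$c:H\to Q$ vanishes on $V$, then $c=0$.
\end{proposition}

We need a definition and two lemmas. Call $(V,V',y)$ a \emph{bad triple} if
$V,V'\leq G$ are finitely generated and non-cyclic, $0\neq y\in Q$, and there is a
cocycle $c$ from $U=\<V,V'\>$ to $Q$ such that
$$c(v)=0\quad(v\in V),\qquad c(v')=(v'-1)y\quad(v'\in V')\,.$$
The values of $c$ lie in $kU\cdot y$. The triple $(V',V,-y)$ is also bad, with
cocycle $c'(g)=c(g)-(g-1)y$. Extend $c$ linearly to $kU$, so that
$c(a(g-1))=ac(g)$. For $v\in V$, $v'\in V'$ and $a,b\in kU$ we obtain
\begin{equation}\label{kill}
w=a(v-1)=b(v'-1)\quad\Longrightarrow\quad wy=0\,.
\end{equation}
If $v,v'\neq1$, the Ore condition provides such a $w\neq0$ in $k\<v,v'\>$. Hence
\begin{equation}\label{tors}
y\in Q_K\quad\mbox{whenever}\quad K\cap V\neq1\ \mbox{and}\ K\cap V'\neq1\,.
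\end{equation}

The first lemma makes a new bad triple by passing to terms of lowest degree.
\begin{lemma}\label{cut}
Let $(V,V',y)$ be a bad triple, let $U=\<V,V'\>\leq W\leq G$, and let
$\psi:W\to\bZ$ be a homomorphism with kernel $N$. Then there is a bad triple
$(V_1,V_1',y_1)$ such that $V_1,V_1'\leq U\cap N$ and the following hold.
\begin{enumerate}
\item[(i)] Suppose that $(u_0+u_+)y=0$, where $u_0\in kN$ and $u_+\in kW$ is
supported on $\{\psi>0\}$. Then $u_0y_1=0$.
\item[(ii)] If $C\leq N$ and $y\in Q_C$, then $y_1\in Q_C$.
\item[(iii)] If $V\leq N$, then $V_1=V$. Otherwise, given $t\in V$ with
$\psi(t)>0$ and a finitely generated non-cyclic $Z\leq U\cap N$, one can take
$V_1=t^jZt^{-j}$ for any sufficiently large $j$. The same applies,
independently, to $V'$ and $V_1'$.
\end{enumerate}
\end{lemma}
\proof
First, $U\cap N$ is not locally cyclic. This is clear if $U\leq N$. If
$U\not\leq N$ and $U\cap N$ were locally cyclic, then $V\cap V'$ would have
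finite index in $U$ by Lemma \ref{small}. But $V\cap V'$ fixes $y\neq0$, which is
impossible. So a subgroup $Z$ as in (iii) exists.

Choose $\delta:G\to\bZ$ with $\delta(wg)=\psi(w)+\delta(g)$ for $w\in W$,
$g\in G$. In the decomposition (\ref{grading}) of $B_N$, give the summand of $Ng$
the degree $\delta(g)$. Each $b\in B_N$ is then a finite sum of homogeneous
components $b_i$, and
\begin{equation}\label{shift}
(wb)_{i+\psi(w)}=wb_i\qquad(w\in W)\,.
\end{equation}
By (\ref{tors}), $y$ is represented by a sequence of non-zero elements
$y^{(n)}\in B_N$. Let $i_n$ be the lowest degree occurring in $y^{(n)}$, and
define
$$\pi:Q_N\to Q_N\,,\qquad \pi\big((x^{(n)})_n\big)=(x^{(n)}_{i_n})_n\,.$$
This map is $kN$-linear, $y_1=\pi(y)$ is non-zero, and $\pi(wy)=0$ whenever
$\psi(w)>0$. This gives (i). Homogeneous components of an element of $B_C$ lie in
$B_C$ when $C\leq N$, which gives (ii).

The restriction of $\pi c$ to $U\cap N$ is a cocycle. If $V\leq N$, it vanishes
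on $V$. Otherwise take $t$ and $Z$ as in (iii). For each of the finitely many
generators $z$ of $Z$, write $c(z)=a_zy$ with $a_z\in kU$. Since $c(t)=0$,
$$c(t^jzt^{-j})=t^ja_zy\,.$$
For large $j$, all the elements $t^ja_z$ are supported on $\{\psi>0\}$. Then
$\pi c$ vanishes on $V_1=t^jZt^{-j}$. The same argument for $c'$ gives $V_1'$ with
$\pi c(g)=(g-1)y_1$ for $g\in V_1'$. Thus $(V_1,V_1',y_1)$ is bad.\qed

\begin{lemma}\label{central}
Let $C$ be a locally cyclic normal subgroup of $H\leq G$ such that $H/C$ is
left-orderable. Then there is no bad triple with $V,V'\leq H$ and $y\in Q_C$.
\end{lemma}
\proof
We may assume that $C\neq1$. Conjugation on $C$ defines a homomorphism
$\chi:H\to\bQ^\times$. If such triples exist, choose one for which the finitely
generated abelian group $\chi(U)$ has least rank. If the rank were positive, we
could lower it by Lemma \ref{cut}(ii), taking $W=UC$ and a non-zero $\psi$ which
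factors through $\chi$. So $\chi(U)$ is finite. Hence there are
$v\in V\setminus C$ and $v'\in V'\setminus C$ which centralize $C$.

Put $K=\<v,v'\>$, $K_0=K\cap C$ and $R=kK_0$. The ring $R$ is central in $kK$. It
is a directed union of principal ideal domains, so its finitely generated ideals
are principal. A transversal of $K_0$ in $K$ is an $R$-basis of $kK$. Choose
$$w=a(v-1)=b(v'-1)\neq0\,,\qquad a,b\in kK\,.$$
After cancelling a common factor, we may assume that the coefficients of $a$ and
$b$ together generate the unit ideal of $R$. Let $\mathfrak m$ be a maximal ideal
of $R$. Then $kK/\mathfrak m\,kK$ is a twisted group algebra of the
left-orderable group $K/K_0$ over a field. So it is a domain, and $v-1$, $v'-1$
are non-zero in it. As $a$ and $b$ do not both vanish there, neither does $w$.
Thus $w=\sum_i w_ig_i$, where the $g_i$ are distinct modulo $K_0$ and the
$w_i\in R$ generate the unit ideal.

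We claim that $w$ acts injectively on $B_C$. We use McCoy's argument for
polynomial rings. Suppose that $wx=0$, where $0\neq x\in B_C$ has as few non-zero
components in (\ref{grading}) as possible. The group $K/K_0$ permutes the
summands freely, and by minimality $x$ is supported on one orbit. Identify this
orbit with the left-ordered group $K/K_0$. Let $q$ be the largest index with
$x_q\neq0$, and number the $g_i$ so that $g_1q>g_2q>\cdots$. Assume that $w_lx=0$
for all $l<i$. The component of $wx$ at $g_iq$ is then $g_iw_ix_q$, so
$w_ix_q=0$. Now $w_ix$ is killed by $w$ and has fewer components than $x$, so
$w_ix=0$. By induction all the $w_i$ kill $x$, and $x=0$. This proves the claim.

It follows that $w$ acts injectively on $Q_C$, contrary to (\ref{kill}).\qed

\medskip
\noindent{\bf Proof of Proposition \ref{main}:}
Suppose that $c(g)\neq0$. For $v'\in gVg^{-1}$ we have $c(v')=(1-v')c(g)$, so
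$(V,gVg^{-1},-c(g))$ is a bad triple. We show that bad triples do not exist.

If they do, then by (\ref{kill}) there is $0\neq u\in kG$ such that $uy=0$ for
some bad triple $(V,V',y)$. Choose $u$ with $|\supp u|$ minimal. Multiplying on
the left by a group element, we may assume that $1\in\supp u$. The group
$S=\<\supp u\>$ is non-trivial, since $y\neq0$.

\smallskip
\emph{Step 1. For every bad triple with $uy=0$, the group $U\cap\wh S$ is not
locally cyclic.}

Suppose that $C=U\cap\wh S$ is locally cyclic. It is convex in $U$, so its
normalizer $K$ in $U$ has finite index by Lemma \ref{order}(b), and $K/C$ is
left-orderable. The triple $(V\cap K,V'\cap K,y)$ is bad. We have $y\in Q_K$ by
(\ref{tors}), and $y\in Q_{\wh S}$ because $uy=0$. Lemma \ref{meet} gives
$y\in Q_C$, which contradicts Lemma \ref{central}.

\smallskip
\emph{Step 2. There is a bad triple with $uy=0$ and $V,V'\leq\wh S$.}

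Start from any bad triple with $uy=0$. By symmetry we may assume that
$V'\leq\wh V$. If $V\leq\wh S$, we are done. Otherwise $\wh S$ is properly
contained in $\wh V$, and $W=\<U,S\>$ is a finitely generated subgroup of
$\wh V$. Fact 3 gives a homomorphism $W\to\bR$ which is non-zero on $V$ and zero
on $W\cap\wh S$. Its image is free abelian, so there is $\psi:W\to\bZ$ with the
same two properties.

Choose $t\in V$ with $\psi(t)\neq0$. By Step 1, choose a finitely generated
non-cyclic $Z\leq U\cap\wh S$. By Lemma \ref{order}(a), after inverting $t$ if
necessary, $t^jZt^{-j}\leq\wh S$ for infinitely many $j>0$. After changing the
sign of $\psi$ if necessary, $\psi(t)>0$. Lemma \ref{cut} now gives a bad triple
$(V_1,V_1',y_1)$ with $V_1\leq\wh S$. Moreover $uy_1=0$, because $\psi$ vanishes
on $S$.

If $V_1'\not\leq\wh S$, apply the same construction to $(V_1',V_1,-y_1)$. The new
homomorphism vanishes on $V_1\leq\wh S$, so by Lemma \ref{cut}(iii) this subgroup
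is kept, while $V_1'$ is replaced by a subgroup of $\wh S$.

\smallskip
\emph{Step 3. The support of $u$ can be reduced.}

Take a triple as in Step 2. Then $W=\<U,S\>\leq\wh S$, and Fact 3 gives
$\psi:W\to\bZ$ which is non-zero on $S$. Since $\supp u$ contains $1$ and
generates $S$, the map $\psi$ is not constant on $\supp u$. Let it attain its
minimum there at $g$. Then $g^{-1}u=u_0+u_+$ as in Lemma \ref{cut}(i), and both
summands are non-zero. So there is a bad triple with $u_0y_1=0$, although
$0<|\supp u_0|<|\supp u|$. This contradicts the choice of $u$.\qed

\section{The proof of the Theorems}
Call a finitely generated group \emph{exceptional} if it is cyclic or
isomorphic to some $G_\lambda$. In the next three lemmas, $G$ is a finitely
generated left-orderable amenable group which is not exceptional, and $k$ is any
field.

\begin{lemma}\label{h1}
$H^1(G;Q)=0$.
\end{lemma}
\proof
Choose a surjection $\psi:G\to\bZ$ with kernel $N$, and $t\in G$ with
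$\psi(t)=1$. By Lemma \ref{small}, $N$ contains a non-cyclic subgroup
$Z=\<z_1,\dots,z_r\>$. Let $c:G\to Q$ be a cocycle.

The module $Q/Q_N$ is the ultrapower of $D/(D_N\cdot kG)$, so it is a
$D_N$-vector space. By Fact 1, $H^*(N;Q/Q_N)=0$, and hence $H^1(G;Q/Q_N)=0$. We
may therefore assume that $c$ takes its values in $Q_N$.

Grade $B_N$ by $\psi$, as in (\ref{shift}). Represent each $c(z_l)$ by a sequence
of elements $c^{(n)}(z_l)\in B_N$. Call $i\in\bZ$ \emph{good for $n$} if there is
$b\in B$ such that
$$c^{(n)}(z_l)_i=(z_l-1)b\qquad(1\leq l\leq r)\,.$$
For each $n$, all but finitely many $i$ are good, with $b=0$. Suppose first that
for almost all $n$ every $i$ is good. Summing over $i$, we see that $c$ is inner
on $Z$. By Proposition \ref{main}, it is inner on $G$.

Otherwise, for almost all $n$ there is a least $i_n$ which is not good for $n$.
Let $\pi,\pi':Q_N\to Q_N$ take the components of degree $i_n$ and $i_n-1$
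respectively. Then $\pi c$ and $\pi'c$ restrict to cocycles on $N$. The second is
inner on $Z$. So by Proposition \ref{main} there is $q\in Q$ with
$\pi'c(x)=(x-1)q$ for all $x\in N$. Applying $\pi$ to the identity
$$c(txt^{-1})=tc(x)-(txt^{-1}-1)c(t)\,,$$
we obtain
$$\pi c(txt^{-1})=t\,\pi'c(x)-(txt^{-1}-1)\pi c(t)
=(txt^{-1}-1)\big(tq-\pi c(t)\big)\,.$$
Thus $\pi c$ is inner on $N$. This makes $i_n$ good for almost all $n$, a
contradiction.\qed

\medskip
Let $g_1,\dots,g_d$ generate $G$, and let $I$ be the augmentation ideal of $kG$.
Consider the exact sequence
$$0\longrightarrow P\longrightarrow(kG)^d\stackrel{\partial}{\longrightarrow}I
\longrightarrow0\,,\qquad\partial e_i=g_i-1\,.$$

\begin{lemma}\label{extend}
There is a finitely generated submodule $P_0\leq P$ such that $P/P_0$ is a
torsion module and every homomorphism $P_0\to kG$ extends to $(kG)^d$.
\end{lemma}
\proof
Write $P$ as an increasing union of finitely generated submodules $P_n$,
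$n\geq1$, each spanning the same subspace of $D^d$ as $P$. Then every $P/P_n$ is
torsion. Suppose that for each $n$ some $f_n:P_n\to kG$ does not extend to
$(kG)^d$. Since $D$ is flat, $f_n$ extends to a $D$-linear map $F_n:D^d\to D$.
Reduced modulo $kG$, these maps define a homomorphism $F:(kG)^d\to Q$ which
vanishes on $P$. It induces a homomorphism $I\to Q$, that is, a cocycle.

By Lemma \ref{h1}, there is $q\in Q$ with $F(e_i)=(g_i-1)q$ for all $i$. Hence for
some $n$ there is $x\in D$ such that $F_n(e_i)-(g_i-1)x\in kG$ for all $i$. The
map $m\mapsto F_n(m)-\partial(m)x$ takes $(kG)^d$ into $kG$ and extends $f_n$.
This is a contradiction, so one of the $P_n$ can serve as $P_0$.\qed

\begin{lemma}\label{vanish}
If $M$ is a directed union of direct products of free $kG$-modules, then
$H^i(G;M)=0$ for $i\leq2$.
\end{lemma}
\proof
The module $M$ is torsion-free, so $M^G=0$. By Fact 1 and (\ref{noinv}),
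$H^1(G;kG)\cong B^G=0$. Since $G$ is finitely generated, the vanishing of $H^1$
passes to directed unions as well as to products, and so to $M$.

Finally, let $f:P\to M$ be a homomorphism. The image of $P_0$ lies in a product
of free modules, and its projection to each factor is finitely generated.
Applying Lemma \ref{extend} in each coordinate, we extend $f|_{P_0}$ to a
homomorphism $(kG)^d\to M$. It agrees with $f$ on $P$, because $P/P_0$ is torsion
and $M$ is torsion-free. Thus $H^2(G;M)=0$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t1}:}
The hypotheses pass to subgroups, so it suffices to rule out a finitely
generated $G$ which is not exceptional. As $\hd_kG\leq2$, the module $P$ is flat.
Write $P_0=(kG)^s/K$, and choose a finitely generated $K_0\leq K$ with $K/K_0$
torsion. By flatness, the map from the finitely presented module $(kG)^s/K_0$ to
$P$ factors through some $(kG)^r$. The torsion module $K/K_0$ maps to zero in
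$(kG)^r$. So the inclusion $P_0\to P$ factors through $(kG)^r$.

By Lemma \ref{extend}, this inclusion extends to a homomorphism
$\rho:(kG)^d\to P$. Since $P/P_0$ is torsion and $P$ is torsion-free, $\rho$ is
the identity on $P$. Hence $I$ is finitely generated and projective. On the other
hand, $H^0(G;kG)=H^1(G;kG)=0$ says that the restriction map
$\Hom(kG,kG)\to\Hom(I,kG)$ is bijective. Dualizing again, we find that the
inclusion $I\to kG$ is bijective, which is absurd.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}:}
This is clear for cyclic groups, so assume that $G$ is not exceptional. By Lemma
\ref{vanish}, $H^2(G;\bQ G)=0$ and $H^1(G;{\mathbb F}_pG)=0$ for all primes $p$.
The module $\bQ G/\bZ G$ is a directed union of finite iterated extensions of the
modules ${\mathbb F}_pG$, so $H^1(G;\bQ G/\bZ G)=0$. The long exact sequence now
gives $H^2(G;\bZ G)=0$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t3}:}
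Solvable Poincar\'e duality groups are polycyclic \cite{Bie}, so we have to show
that the given group $G$ is solvable. Passing to a subgroup of index at most two,
we may assume that it is orientable. Choose a surjection $\psi:G\to\bZ$ with
kernel $N$, and $t$ with $\psi(t)=1$. Suppose that $N$ is not solvable. Then it is
an increasing union of finitely generated subgroups $N_m$ which are not
exceptional.

Consider the Novikov rings
$$\Lambda_\pm=\bigcup_{J\in\bZ}\ \prod_{j\geq J}\bQ N\,t^{\pm j}\,.$$
We use two standard facts about them. First, $G$ is of type $FP_2$ and has no
non-abelian free subgroup, so $\psi$ comes from an ascending HNN splitting with
finitely generated base \cite{BS}. Therefore $H_0(G;\Lambda)=H_1(G;\Lambda)=0$
for at least one of the two rings, say for $\Lambda=\Lambda_+$. Second, if
$H_*(G;\Lambda_+)=H_*(G;\Lambda_-)=0$, then $N$ is of type $FP_\infty$ over $\bQ$.
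For these criteria, due to Bieri--Renz and Sikorav, see \cite{BR,Fis}.

By Lemma \ref{vanish}, $H^i(N_m;\Lambda_\pm)=0$ for $i\leq2$. The same follows
for $N$ by the $\lim^1$ sequence, and then for $G$ by the Hochschild--Serre
spectral sequence. By Poincar\'e duality, $H_j(G;\Lambda_\pm)=0$ for $j\geq2$.
Hence $H_*(G;\Lambda_+)=0$.

Let $C_*$ be a finite projective resolution of the trivial right $\bQ G$-module.
The complex $C_*\otimes_{\bQ G}\Lambda_+$ is acyclic, hence contractible. So its
dual $\Hom_{\bQ G}(C_*,\Lambda_+)$ is acyclic. The involution $g\mapsto g^{-1}$
turns the right module $\Lambda_+$ into the left module $\Lambda_-$. Thus
$H^*(G;\Lambda_-)=0$, and by duality $H_*(G;\Lambda_-)=0$.

It follows that $N$ is of type $FP$ over $\bQ$. The spectral sequence then gives
$H^i(N;\bQ N)\cong H^{i+1}(G;\bQ G)$, so $N$ is a Poincar\'e duality group of
dimension three over $\bQ$. Being finitely generated, $N$ maps onto $\bZ$; let $K$
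be the kernel. A module induced from a subgroup of infinite index has no non-zero
invariants. So for every $\bQ K$-module $M$, writing $\varepsilon$ for the
orientation module of $N$, we have
$$H_3(K;M)\cong H_3(N;{\rm Ind}_K^NM)\cong
H^0(N;\varepsilon\otimes{\rm Ind}_K^NM)=0\,.$$
Thus $\hd_\bQ K\leq2$, and $K$ is metabelian by Theorem \ref{t1}. So $N$ is
solvable, a contradiction.\qed

\end{document}
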